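\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Lh}{\mathfrak L_h}
\newcommand{\Qh}{\mathfrak Q_h}
\newcommand{\Qt}{\widetilde{\mathfrak Q}}
\newcommand{\M}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\sD}{\mathsf D}
\newcommand{\re}{\mathrm e}
\newcommand{\dx}{\,\mathrm d}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\supp}{\operatorname{supp}}
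\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{Magnetic WKB Approximations:\\ True Eigenfunctions, Optimal Decay and Tunnelling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the partially semiclassical magnetic Laplacian $(hD_s+A_1)^2+(D_t+A_2)^2$ near a non degenerate well. Bonnaillie-No\"el, H\'erau and Raymond built formal WKB solutions when $A_2=0$ and the effective oscillator has simple spectrum. We remove both restrictions, and prove that in the analytic case the true eigenfunctions have the WKB form with an exponentially small relative error. When $s$ is one-dimensional, smoothness suffices for a relative error $O(h^\infty)$. A counterexample shows that it does not when $s$ is two-dimensional. For the generalized Montgomery operators of every order $k\geq1$, we obtain global WKB approximations and a sharp tunnelling formula, with no smallness condition on the variations of the field.
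\end{abstract}

\paragraph{Keywords.} WKB expansion, magnetic Laplacian, analytic symbols, Agmon estimates, quadratic pencils, tunnel effect.

\section{Motivation and main results}

\subsection{Context and motivation}
Let $A_1,A_2$ be smooth real vector potentials and $D=-i\nabla$. We consider
\[\Lh=(hD_s+A_1(s,t))^2+(D_t+A_2(s,t))^2\quad\text{on }L^2(\R^m_s\times\R^n_t),\]
with quadratic form $\Qh$ and min-max values $\lambda_1(h)\leq\lambda_2(h)\leq\dots$ Its symbol is the operator
\[\M_{x,\xi}=(D_t+A_2(x,t))^2+(\xi+A_1(x,t))^2\quad\text{on }\cH=L^2(\R^n),\]
and we let $\mu(x,\xi)=\inf\operatorname{sp}\M_{x,\xi}$. These operators are essentially self-adjoint on $C_c^\infty$. Scalar products are linear in the first variable.

\subsubsection{Formal WKB solutions}
Suppose that $\mu$ has a unique, non degenerate minimum. The main result of Bonnaillie-No\"el, H\'erau and Raymond \cite[Theorem 1.12]{BHR} provides formal solutions $\re^{-\Phi(s)/h}\sum h^ja_j(s,t)$ of the eigenvalue equation. It requires that $A_2=0$, that the symbol be analytic, and that the effective harmonic oscillator have simple spectrum. To compare these solutions with eigenfunctions, $A_1$ is moreover taken polynomial. The comparison holds modulo $O(h^\infty)$ without a weight, so it does not identify the eigenfunctions at a fixed distance from the well. For the generalized Montgomery operators, the construction is made global when the field varies little, and an upper bound for tunnelling is proved. Optimal Agmon estimates are left open in \cite[Section 6]{BHR}.

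\subsubsection{Related results}
For scalar analytic symbols, WKB expansions at a minimum were studied by Martinez and Sordoni \cite{MS}. Deleporte \cite{De} proved factorial bounds and exponential accuracy for ground states of Toeplitz operators, and conjectured that the expansions of \cite{BHR} are also analytic symbols. Erd\H os \cite{Er} showed that the decay of magnetic eigenfunctions is sensitive to analyticity.

Sharp tunnelling induced by the curvature of a boundary was established in \cite{BHR22}; there the effective operator is electric. The closest work with a complex eikonal equation is that of Abou Alfa \cite{AA}. It gives weighted WKB approximations and a tunnelling formula for a field vanishing on a closed curve, provided that its leading normal derivative is nearly constant (some gaps in the argument are pointed out in \cite[Section 1.5]{FGMR}). For non vanishing fields, a tunnelling formula is proved in \cite{FGMR}, assuming mild variations and a complex path joining the wells.

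\subsection{Main results and strategy of the proofs}

\subsubsection{Analytic wells}
\begin{assumption}\label{A1}
The function $\mu$ is continuous, reaches its minimum $\mu_0$ only at $(0,0)$, and $\liminf_{|x|+|\xi|\to\infty}\mu>\mu_0$. For $x$ near $0$, the operators $\M_{x,\xi}$ have a common domain $\cD$ and depend smoothly on $(x,\xi)$ in $\mathcal L(\cD,\cH)$. The number $\mu_0$ is a simple eigenvalue of $\M_{0,0}$, and $\Hess\mu(0,0)>0$.
\end{assumption}
\begin{assumption}\label{A2}
There are $R_0>0$ and $\mu_0^*>\mu_0$ such that $\Qh(\psi)\geq\mu_0^*\|\psi\|^2$ for small $h$ and all $\psi\in C_c^\infty$ supported in $\{|(s,t)|>R_0\}$.
\end{assumption}
A translation and a change of gauge always bring the minimum to $(0,0)$. We call the well \emph{analytic} if $\M_{x,\xi}\in\mathcal L(\cD,\cH)$ extends holomorphically near $(0,0)$. For an analytic well, our hypotheses are Assumptions 1.2 and 1.7 of \cite{BHR}. By Assumption \ref{A2} and Persson's theorem, the spectrum of $\Lh$ is discrete below $\mu_0^*$. Testing on wave packets in $s$ gives the same for $\M_{0,0}$.

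Let $u_0$ be a normalized ground state of $\M_{0,0}$, and $\cR$ the inverse of $\M_{0,0}-\mu_0$ on $u_0^\perp$. For each of the $2m$ variables $a=x_l,\xi_l$, let $P_a=(\partial_a\M)_{0,0}u_0\in u_0^\perp$. Let $\pm i\vartheta_l$, with $\vartheta_l>0$, be the eigenvalues of the linearized Hamilton field of $\mu$. We set
\begin{equation}\label{levels}
\rho=-\sum_{l=1}^m\Im\langle\cR P_{x_l},P_{\xi_l}\rangle,\qquad e(\alpha)=\rho+\sum_{l=1}^m\vartheta_l\big(\alpha_l+\tfrac12\big),\quad\alpha\in\N^m.
\end{equation}
The $e(\alpha)$ are the eigenvalues of the Weyl quantization of $\frac12\Hess\mu(0,0)+\rho$. We list them with multiplicity as $e_1<e_2\leq\dots$

\begin{theorem}\label{T1}
Under Assumptions \ref{A1} and \ref{A2}, suppose that the well is analytic. Then $\lambda_j(h)=\mu_0+he_j+o(h)$ for every $j$. Moreover, there is a function $\Phi$, holomorphic near $0$, with $\Phi(0)=0$, $\nabla\Phi(0)=0$ and $\Re\Hess\Phi(0)>0$, for which the following holds.

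Let $e$ be a level in \eqref{levels}, of multiplicity $d$. There are constants $C,c,c_0>0$, a complex neighborhood $\mathcal V$ of $0$, holomorphic row vectors $a_j:\mathcal V\to\cD^d$, and $d\times d$ matrices $\Lambda_j$ with
\[\sup_{\mathcal V}\|a_j\|_{\cD}+|\Lambda_j|\leq C^{j+1}j!,\]
such that $a(h)=\sum_{j\leq c_0/h}h^ja_j$ and $\Lambda(h)=\sum_{j\leq c_0/h}h^j\Lambda_j$ satisfy:
\begin{enumerate}
\item[(i)] $\re^{\Phi/h}(\Lh-\mu_0)\big(\re^{-\Phi/h}a(h)\big)=h\,a(h)\Lambda(h)+O(\re^{-c/h})$ in $\cH^d$, uniformly on $\mathcal V$.
\item[(ii)] The $d$ eigenvalues $\lambda_j(h)$ with $e_j=e$ are those of $\mu_0+h\Lambda(h)$, modulo $O(\re^{-c/h})$.
\item[(iii)] For each associated normalized eigenfunction $\psi$, there is $\mathbf c\in\C^d$ with $C^{-1}\leq|\mathbf c|\leq h^{-C}$ and
\[\big\|\re^{\Phi/h}\psi-a(h)\mathbf c\big\|_{L^2((\mathcal V\cap\R^m)\times\R^n)}\leq C\re^{-c/h}.\]
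\end{enumerate}
\end{theorem}
There is no condition on $A_2$, on $d$, or on the growth of the potentials. When $A_2=0$ and $d=1$, this proves Deleporte's conjecture for the series of \cite[Theorem 1.12]{BHR}, suitably normalized.

\begin{remark}
If $A_2=0$, the symbol is real and $\rho=0$. In general $\rho\neq0$. For $m=n=1$ and $A_2=sG'(t)$ with $G\in C_c^\infty$, one finds $\rho=-2\int GA_1(0,t)|u_0|^2\dx t$. This constant must therefore be added in \cite[Theorem 1.10]{BHR} when $A_2\neq0$. Such a shift is anticipated in Remark 1.15 there.
\end{remark}

\paragraph{Strategy of the proof.} On polynomials in $s$ of degree at most $\eps/h$, the operator $h\nabla_s$ is small. All the transport equations can thus be solved at once by a contraction, and the truncation error is exponentially small.

\subsubsection{Smooth wells}
Let $m=1$. We call $z\in\C$ a \emph{root} at $s$ if $\M_{s,z}-\mu_0:\cD\to\cH$ is not invertible. The root is \emph{simple} if this operator is Fredholm of index $0$, its kernel is a line $\C u$, and $(\partial_\xi\M)_{s,z}u$ is not in its range. The set of roots is invariant under conjugation.

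\begin{definition}\label{adm}
An open interval $I\ni0$ is \emph{admissible} if $\M_{x,\xi}$ has domain $\cD$ and is smooth in $\mathcal L(\cD,\cH)$ for $x\in I$, and if there is $\zeta\in C^\infty(I;\C)$, with $\zeta(0)=0$ and $s\Im\zeta(s)>0$ for $s\neq0$, such that:
\begin{enumerate}
\item[(a)] for $s\neq0$, $\zeta(s)$ is a simple root, and the only roots with $|\Im z|\leq|\Im\zeta(s)|$ are $\zeta(s)$ and $\overline{\zeta(s)}$;
\item[(b)] for each compact $J\subset I$ there are $R,c>0$ with $\Qh(\psi)\geq\int(\mu_0+|\Im\zeta|^2+c)|\psi|^2$ when $h$ is small and $\supp\psi\subset J\times\{|t|\geq R\}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{T2}
Let $m=1$. Under Assumptions \ref{A1} and \ref{A2}, all small intervals around $0$ are admissible. Let $I$ be any admissible interval, $\Phi=-i\int_0^s\zeta$, and $j\geq1$. For small $h$, $\lambda_j(h)$ is simple, and it has an expansion $\mu_0+he_j+\dots$ in powers of $h$. There is $a(h)\sim\sum h^la_l$ in $C^\infty(I;\cD)$, with $a_0(s)\neq0$ for $s\neq0$, such that a suitably normalized eigenfunction satisfies
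\[\re^{\Phi/h}\psi_j=a(h)+O(h^\infty)\quad\text{in }L^2(J\times\R^n),\text{ for every compact }J\subset I.\]
This remains true after applying $hD_s+A_1$ to both sides.
\end{theorem}
In particular $\Re\Phi$ is the exact rate of decay on $I$. One might hope for such a local statement in every dimension. It is false, even formally.

\begin{theorem}\label{T3}
For $m=2$ and $n=1$, there are potentials satisfying Assumptions \ref{A1} and \ref{A2} for which
\[\re^{\Phi/h}(\Lh-\mu_0-he)\big(\re^{-\Phi/h}(a_0+ha_1)\big)=O(h^2)\]
has no solution near $s=0$ with $e\in\C$, $\Phi$ smooth, $\nabla\Phi(0)=0$, $\Re\Hess\Phi(0)>0$, and $a_0,a_1$ smooth, $\cD$-valued, $a_0(0)\neq0$.
\end{theorem}

\paragraph{Strategy of the proofs.} For Theorem \ref{T2}, we divide out the root $\zeta$ and control the root $\overline\zeta$ by a Wronskian. What remains is elliptic. For Theorem \ref{T3}, we make the transport operator a Cauchy--Riemann operator.

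\subsubsection{Generalized Montgomery operators and the tunnel effect}
Let $k\geq1$, and let $\nu(\xi)$ be the ground state energy of $\mathfrak h_\xi=D_t^2+\big(\xi-\frac{t^{k+1}}{k+1}\big)^2$ on $L^2(\R)$. The function $\nu$ tends to $+\infty$ at infinity. It has a unique minimum $\nu_0=\nu(\zeta_0)$, which is non degenerate, and $\zeta_0=0$ for even $k$; see \cite{HP} and \cite[Theorems 1.1 and 1.3]{FP}. For $E=0$, the pencil in the next theorem goes back to \cite{PR}.

\begin{theorem}\label{T4}
For every $k\geq1$ and every $E\in(0,\nu_0)$, the pencil $z\mapsto\mathfrak h_z-E$ has exactly one root $z(E)$ of least positive imaginary part, and this root is simple.
\end{theorem}

Now let $\gamma>0$ be smooth, with $\gamma'/\gamma$ bounded and $\liminf_{\pm\infty}\gamma>\gamma_0=\min\gamma$. Set
\[\Lh^{[k]}=D_t^2+\Big(hD_s-\gamma(s)\frac{t^{k+1}}{k+1}\Big)^2,\qquad E(s)=\nu_0\Big(\frac{\gamma_0}{\gamma(s)}\Big)^{\frac2{k+2}}.\]

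\begin{theorem}\label{T5}
(i) If $\gamma$ has a unique, non degenerate minimum, Theorem \ref{T2} applies to $\Lh^{[k]}$ with $I=\R$. Away from the well, $|\Re\Phi'|=\gamma^{\frac1{k+2}}\Im z(E(s))$.

(ii) If $\gamma$ is even and reaches its minimum exactly at $\pm s_0$, with $s_0>0$ and $\gamma''(s_0)>0$, then
\[\lambda_2(h)-\lambda_1(h)=2\vartheta s_0\Big(\frac{\vartheta h}{\pi\nu''(\zeta_0)}\Big)^{1/2}\re^{\mathsf A}\,\re^{-S/h}\,(1+O(h)),\]
where $\vartheta=\big(\frac2{k+2}\nu_0\nu''(\zeta_0)\gamma_0^{-\frac k{k+2}}\gamma''(s_0)\big)^{1/2}$ and
\[S=\int_{-s_0}^{s_0}\gamma^{\frac1{k+2}}\Im z(E(s))\dx s,\qquad
\mathsf A=-\int_0^{s_0}\Big(\vartheta\gamma^{-\frac1{k+2}}\Im z'(E(s))+\frac1{s_0-s}\Big)\dx s.\]
\end{theorem}
The smallness of $\|1-\gamma_0/\gamma\|_\infty$, assumed in \cite[Proposition 1.16]{BHR} and in \cite{AA}, is not needed.

\subsection{Organization of the paper}
Section \ref{S2} bounds the eigenvalues from below. Theorem \ref{T1} is proved in Section \ref{S3}, Theorems \ref{T2} and \ref{T3} in Section \ref{S4}, and Theorems \ref{T4} and \ref{T5} in Section \ref{S5}.

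\section{Simple magnetic wells}\label{S2}
In this section we use only Assumptions \ref{A1} and \ref{A2}. Write $\|\psi\|_+^2=\Qh(\psi)+\|\psi\|^2$, and let $\Qh^x$ be the form with potentials frozen at $s=x$. By the Fourier transform, $\Qh^x\geq\inf_\xi\mu(x,\xi)$. For bounded $x$ and $\supp\psi\subset\{|s-x|\leq\delta,\ |t|\leq2R\}$, we have
\begin{equation}\label{freeze}
|\Qh(\psi)^{1/2}-\Qh^x(\psi)^{1/2}|\leq C_R\delta\|\psi\|.
\end{equation}

\begin{lemma}\label{away}
For each $\delta>0$ there is $c>0$ such that, for small $h$, $\Qh\geq\mu_0+c$ on functions supported in $\{|s|\geq\delta\}$.
\end{lemma}
\begin{proof}
Use the IMS formula with a partition at a large scale $R$ in $t$ and a small scale $\delta'$ in $s$. Each piece is covered by Assumption \ref{A2} or by \eqref{freeze}. The error is $O(R^{-2}+C_R\delta'+h^2\delta'^{-2})$.
\end{proof}
By the Agmon identity, normalized eigenfunctions with eigenvalue at most $\mu_0+Ch$ are therefore exponentially small on $\{|s|\geq\delta\}$, together with their magnetic gradients.

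\begin{proposition}\label{lower}
For every $j$, $\liminf_{h\to0}(\lambda_j(h)-\mu_0)/h\geq e_j$.
\end{proposition}
\begin{proof}
Suppose that $\lambda_j(h)\leq\mu_0+eh$ along a sequence $h\to0$. We must show that $e\geq e_j$. By a diagonal argument, choose $R\to\infty$ and $\delta\to0$ such that $C_R\delta\to0$, $h/\delta\to0$, and a cutoff supported in $\{|s|\leq\delta\}$ changes the first $j$ eigenfunctions by $o(h)$ in the norm $\|\cdot\|_+$. Let $\psi$ be a normalized combination of them, multiplied by this cutoff. With $\Qt=\Qh-\mu_0$, we have $\Qt(\psi)\leq eh+o(h)$.

Write $\psi=f(s)u_0+w$ with $w(s)\perp u_0$, and set
\[Y=(sf,hD_sf),\qquad\cN^2=\|Y\|^2+\|w\|_+^2.\]
The uncertainty principle gives $h\|f\|^2\leq C\cN^2$. Let $\mathsf PY=\sum Y_aP_a$ and $\mathsf S(Y)=\frac12\sum\langle\partial_a\partial_b\M\,u_0,u_0\rangle Y_a\overline{Y_b}$. Since $(\Delta f)u_0\perp w$, Taylor's formula gives
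\begin{equation}\label{split}
\Qt(\psi)=\int\mathsf S(Y)\dx s+2\Re\langle\mathsf PY,w\rangle+\Qt(w)+o(\cN^2).
\end{equation}
Take $\chi_1^2+\chi_2^2=1$, with $\chi_1(t)=1$ for $|t|\leq R$ and $\chi_1(t)=0$ for $|t|\geq2R$. Put $g=\langle w,(\chi_1-1)u_0\rangle_\cH$ and $w_1=\chi_1w-gu_0$. Then $w_1(s)\perp u_0$ and $\|g\|+\|hD_sg\|=o(\cN)$. The IMS formula, Assumption \ref{A2}, \eqref{freeze} and the unitary semiclassical Fourier transform yield
\[\Qt(\psi)\geq\int\Big(\mathsf S(\hat Y)+2\Re\langle\mathsf P\hat Y,\hat w_1\rangle+\langle(\M_{0,\xi}-\mu_0)\hat w_1,\hat w_1\rangle\Big)\dx\xi+c\|\chi_2w\|^2-o(\cN^2).\]

On $\{|\xi|>\sqrt\delta\}$, the norm of $\widehat{sf}$ is at most $C\delta^{-1/2}(\delta\|hD_sf\|+h\|f\|)=o(\cN)$. Once $\widehat{sf}$ is dropped, the integrand is the form of $\M_{0,\xi}-\mu_0$ at $v=\hat fu_0+\hat w_1$. It is at least $c(|\xi\hat f|^2+\|\hat w_1\|^2)$, uniformly in $\xi$. For small $\xi$, this follows from $\partial_\xi^2\mu>0$ by completing the square. For the other $\xi$, it follows from $\mu(0,\xi)\geq\mu_0+c$ and $|\xi\hat f|\leq\|(\xi+A_1)v\|+C\|v\|$.

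On $\{|\xi|\leq\sqrt\delta\}$, we replace $\M_{0,\xi}$ by $\M_{0,0}$, at a cost $o(\cN^2)$, and complete the square. Let $\mathsf H$ be the Hermitian form with matrix $\frac12\Hess\mu(0,0)$. Second order perturbation theory gives
\[\mathsf S(\hat Y)-\langle\cR\mathsf P\hat Y,\mathsf P\hat Y\rangle=\mathsf H(\hat Y)+\sum_{a,b}\Im\langle\cR P_a,P_b\rangle\,\Im\big(\hat Y_a\overline{\hat Y_b}\big).\]
Each nonzero term of the sum contains a factor $\widehat{s_lf}$, so its integral may be extended to all $\xi$. Since $\Im\langle s_lf,hD_{s_{l'}}f\rangle=-\frac h2\delta_{ll'}\|f\|^2$, the sum contributes $\rho h\|f\|^2$. Therefore
\begin{equation}\label{lb}
\Qt(\psi)\geq\int_{|\xi|\leq\sqrt\delta}\mathsf H(\hat Y)\dx\xi+\rho h\|f\|^2+c\,\mathcal E-o(\cN^2),
\end{equation}
where
\[\mathcal E=\|\chi_2w\|^2+\int_{|\xi|\leq\sqrt\delta}\|\hat w_1+\cR\mathsf P\hat Y\|^2\dx\xi+\int_{|\xi|>\sqrt\delta}\big(|\hat Y|^2+\|\hat w_1\|^2\big)\dx\xi.\]
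Thus $\|Y\|^2+\|w\|^2\leq Ch+o(\cN^2)$, and then $\cN^2=O(h)$ by \eqref{split}.

The functions $h^{m/4}f(\sqrt h\,\cdot)$ are consequently bounded in the form domain of the harmonic oscillator, which embeds compactly in $L^2$. Along a subsequence, those coming from the first $j$ eigenfunctions converge to an orthonormal family. By \eqref{lb} and weak lower semicontinuity, $\int\mathsf H(\sigma f,D_\sigma f)\dx\sigma+\rho\|f\|^2\leq e\|f\|^2$ on its span. The min-max principle gives $e\geq e_j$.
\end{proof}

\section{WKB constructions in analytic wells}\label{S3}

\subsection{Eikonal equation and effective transport}
We use the following result of \cite[Section 3.1]{BHR}, which rests on \cite{Sj} and does not require $A_2=0$. The equation $\mu(s,i\nabla\Phi)=\mu_0$ has a holomorphic solution with $\Phi(0)=0$, $\nabla\Phi(0)=0$ and $\Re\Hess\Phi(0)>0$. In suitable complex linear coordinates $y$, the vector field $X=-i\partial_\xi\mu(s,i\nabla\Phi)\cdot\nabla_s$ has linear part $X_0=\sum\vartheta_ly_l\partial_{y_l}$.

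With $B(s)=(\partial_\xi\M)_{s,i\nabla\Phi}$, we have $\re^{\Phi/h}(\Lh-\mu_0)\re^{-\Phi/h}=L_0+hL_1+h^2L_2$, where
\[L_0=\M_{s,i\nabla\Phi}-\mu_0,\qquad L_1=\tfrac12(B\cdot D_s+D_s\cdot B),\qquad L_2=D_s^2.\]
Choose holomorphically $u_s\in\ker L_0(s)$, extending $u_0$, and a linear form $\ell_s$ with $\ell_sL_0(s)=0$ and $\ell_su_s=1$. Let $Tb=\ell_sL_1(bu_s)$.

\begin{lemma}\label{transport}
We have $T=X+v(s)$, with $v(0)=\rho+\frac12\sum\vartheta_l$.
\end{lemma}
\begin{proof}
The Feynman--Hellmann formula $\ell_sBu_s=\partial_\xi\mu$ gives the first order part. Differentiating it gives
\[v-\tfrac12\operatorname{div}X=\tfrac12\big(\ell_sB\cdot D_su_s-(D_s\ell_s)\cdot Bu_s\big).\]
At $s=0$, we have $\partial_lu=-\cR(\partial_lL_0)u_0$ modulo $u_0$, and $\partial_l\ell=-\ell_0(\partial_lL_0)\cR$ on $u_0^\perp$. Here $\partial_lL_0=\partial_{x_l}\M+i\sum_{l'}(\partial_l\partial_{l'}\Phi)\partial_{\xi_{l'}}\M$. The terms containing $\Hess\Phi$ cancel by symmetry. What remains is $\frac i2\sum_l(\langle\cR P_{x_l},P_{\xi_l}\rangle-\langle\cR P_{\xi_l},P_{x_l}\rangle)=\rho$.
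\end{proof}
Hence $T_0=X_0+v(0)$ satisfies $T_0y^\alpha=e(\alpha)y^\alpha$, and $T-T_0$ raises the order of vanishing at $0$.

\subsection{Solving a truncated equation}
Let $\mathcal A=\{\alpha:e(\alpha)=e\}$ and $d_0=\max_{\mathcal A}|\alpha|$. We seek a row $a=bu_s+w$ of $d$ functions, with $w$ valued in $\cD\cap u_0^\perp$, and a matrix $\Lambda=e+Z$, such that
\begin{equation}\label{matrixeq}
(L_0+hL_1+h^2L_2)a=h\,a\Lambda.
\end{equation}
For small $s$, the map $(b,w)\mapsto bu_s+L_0(s)w$ is an isomorphism from $\C\oplus(\cD\cap u_0^\perp)$ onto $\cH$. The first component of its inverse is $\ell_s$. Applying this inverse turns \eqref{matrixeq} into
\begin{equation}\label{system}
\begin{aligned}
(T-e)b-bZ&=G_1w+hG_2(b,w)+G_0wZ,\\
w&=hG_1(b,w)+h^2G_2(b,w)+hG_0wZ.
\end{aligned}
\end{equation}
Here $G_l$ stands for various differential operators in $y$ of order at most $l$, whose coefficients are bounded operators, holomorphic in $y$ and independent of $h$.

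For $f=\sum f_\alpha y^\alpha$ and small $r>0$, let $|f|_q=\sum(1+|\alpha|)^q\|f_\alpha\|r^{|\alpha|}$. These norms are submultiplicative, so
\[|G_lf|_q\leq C_r|f|_{q+l}\quad(q=0,1),\qquad|(T-T_0)b|_0\leq Cr|b|_1.\]
Let $\pi_N$ be the Taylor truncation at degree $N\geq d_0$. For complex $h$ with $|h|(N+1)\leq\eps$, and $f=\pi_Nf$, we have $|hf|_{q+1}\leq\eps|f|_q$.

Write $b=b^0+b'$, where $b^0=(r^{-|\alpha|}y^\alpha)_{\alpha\in\mathcal A}$ and $b'$ contains no monomial indexed by $\mathcal A$. Write $w=\sqrt\eps\,w'$. For polynomials $b',w'$ of degree at most $N$, the truncation of \eqref{system} is
\begin{align*}
(T_0-e)b'-b^0Z&=\pi_N\big[(T_0-T)b+b'Z+G_1w+hG_2(b,w)+G_0wZ\big],\\
w'&=\eps^{-1/2}\pi_N\big[hG_1(b,w)+h^2G_2(b,w)+hG_0wZ\big].
\end{align*}
Off $\mathcal A$ we have $|e(\alpha)-e|\geq c(1+|\alpha|)$. So $(b',Z)\mapsto(T_0-e)b'-b^0Z$ is bijective, and its inverse is bounded from $|\cdot|_0$ to $|b'|_1+|Z|$, uniformly in $r$ and $N$.

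We have obtained a fixed point problem. On the ball $|b'|_1+|Z|+|w'|_1\leq\kappa$, the map has size at most $C(r+\kappa^2)+C_r\sqrt\eps$ and Lipschitz constant at most $C(r+\kappa)+C_r\sqrt\eps$. Fix $\kappa$, then $r$, then $\eps$ small enough. There is a unique solution $(b^N,w^N,Z^N)$ in the ball, and it is holomorphic in $h$ for $|h|<\eps/(N+1)$. The error that it leaves in \eqref{system} is bounded for $|\cdot|_0$ and has no term of degree $\leq N$. This error is thus $O(2^{-N})$ on the polydisc of radius $r/2$.

\subsection{Full asymptotic expansion}
We claim that the coefficient of $h^jy^\alpha$ in $(b^N,w^N,Z^N)$ is independent of $N$ for $N\geq d_0+|\alpha|+2j$. Denote the coefficients of $h^j$ by an index $j$. At order $h^0$, $w_0=0$ and $\pi_N[(T-e)b_0-b_0Z_0]=0$. Since $T$ does not lower the order of vanishing, the claim follows from uniqueness in the ball. At order $h^j$, the second equation gives $w_j$ from the previous terms. The first one prescribes
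\[\pi_N[(T-e)b_j-b_jZ_0-b_0Z_j].\]
This linear problem is compatible with further truncation, and by our estimates it is uniquely solvable for each $N\geq d_0$. Its source involves at most $2l$ derivatives of the terms of index $j-l$. By induction, the terms of index $j$ for two truncations $N'\geq N\geq d_0+2j$ agree up to degree $N-2j$. This proves the claim.

Let $(b_j,w_j,Z_j)$ now denote the series made of these stable coefficients. Cauchy's inequality in $h$ bounds the coefficient of $y^\alpha$ by
\[Cr^{-|\alpha|}\eps^{-j}(d_0+|\alpha|+2j+1)^j.\]
Since $x^j\leq4^jj!\,\re^{x/4}$, the norm $|\cdot|_0$ of $(b_j,w_j,Z_j)$, taken with radius $r/2$, is at most $C^{j+1}j!$. Set $a_j=b_ju_s+w_j$, $\Lambda_0=e+Z_0$, and $\Lambda_j=Z_j$ for $j\geq1$.

Take $J=\lfloor c_0/h\rfloor$ and $N=4J$, with $c_0$ small. The sum $\sum_{j\leq J}h^j(b_j,w_j,Z_j)$ and $(b^N,w^N,Z^N)$ have the same terms with $j,|\alpha|\leq J$. In each of them, the other terms add up to $O(2^{-J})$ on the polydisc of radius $r/4$. This proves Theorem \ref{T1}(i).

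\subsection{End of the proof of Theorem \ref{T1}}
The operator $\pi_NT$ is triangular with diagonal $(e(\alpha))$, and $\Lambda_0$ is its matrix on an invariant subspace. As $|Z_0|\leq\kappa$ is small, $e$ is the only eigenvalue of $\Lambda_0$.

Let $\Psi=\chi(s)\re^{-\Phi/h}a(h)$, with $\chi$ a cutoff near $0$, and let $\mathcal G$ be the Gram matrix of this row. For $\alpha\in\mathcal A$, the coefficient of $y^\alpha$ in $b\mathbf c$ is $r^{-|\alpha|}\mathbf c_\alpha$. Taylor's formula at order $d_0$ on $\{|s|\leq\sqrt h\}$ then gives $\mathcal G\geq ch^{m/2+d_0}$. By (i), the orthonormal row $\Psi'=\Psi\mathcal G^{-1/2}$ satisfies
\[\Lh\Psi'=\Psi'\,\mathcal G^{1/2}(\mu_0+h\Lambda(h))\mathcal G^{-1/2}+O(\re^{-c/h}).\]
The matrix on the right is therefore exponentially close to the Hermitian matrix $\Psi'^*\Lh\Psi'$, and so are their eigenvalues. Diagonalizing the latter, we get $d$ orthonormal quasimodes, with exponentially small errors and energies $\mu_0+he+o(h)$.

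This holds for every level. With Proposition \ref{lower}, it shows that $\lambda_j(h)=\mu_0+he_j+o(h)$ for all $j$. The cluster attached to $e$ thus consists of exactly $d$ eigenvalues, at distance at least $ch$ from the rest of the spectrum. By the spectral theorem, its spectral subspace is exponentially close to the span of $\Psi$. This gives (ii), and $\psi=\Psi\mathbf c+O(\re^{-c/h})$ in $L^2$. Shrinking $\mathcal V$ so that $\Re\Phi\leq c/2$ there, and renaming $c$, we obtain (iii).\qed

\section{WKB constructions in smooth wells}\label{S4}

\subsection{Formal solutions when $m=1$}
Near $(0,0)$, $\mu$ is smooth in $s$ and holomorphic in $\xi$. The function $s^{-2}(\mu(s,sz)-\mu_0)$ is smooth, and at $s=0$ it has two simple, non real zeros. The implicit function theorem gives a smooth $\zeta$ with $\Im\zeta'(0)>0$. The only roots near $0$ are $\zeta$ and $\overline\zeta$. There are no others in a thin strip, because $\Re\M_{s,\xi+i\eta}\geq\mu(s,\xi)-\eta^2$. With Assumption \ref{A2}, this shows that small intervals are admissible.

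Let $I$ be admissible. The Fredholm operators $L_0(s)=\M_{s,\zeta(s)}-\mu_0$ have a one-dimensional kernel and cokernel. Choose smoothly a unit vector $u_s$ in the kernel and a nonzero linear form $\ell_s$ vanishing on the range, with $\ell_su_s=1$ near $0$. The operator $T_eb=\ell_s(L_1-e_j)(bu_s)$ has the form $x(s)\partial_s+v_e(s)$. Since the root is simple, $x$ vanishes only at $0$. The computation of Lemma \ref{transport} gives $x'(0)=\vartheta_1$ and $v_e(0)=-(j-1)\vartheta_1$.

Hence $T_e$ has a smooth null solution $b_0=s^{j-1}(1+O(s))$, with no zero in $I\setminus\{0\}$, and $T_e=xb_0\,\partial_s\,b_0^{-1}$. A smooth $f$ is in the range of $T_e$ exactly when the expansion of $f/(xb_0)$ at $0$ has no term in $1/s$. This can always be arranged by adding a multiple of $b_0\,\ell_su_s$ to $f$, that is, by choosing the next coefficient of the eigenvalue. The transport equations are thus solved one after another on $I$, as in \cite[Section 3.2]{BHR}. Borel summation gives $a(h)$, with $a_0=b_0u_s$.

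For $\chi\in C_c^\infty(I)$ equal to $1$ near $0$, the function $\chi\re^{-\Phi/h}a(h)$ is an $O(h^\infty)$ quasimode, whose norm is bounded below by a power of $h$. Proposition \ref{lower} now gives the simplicity and the expansion of $\lambda_j(h)$. The spectral projection $\psi_j$ of the quasimode satisfies
\begin{equation}\label{rem}
f_h:=\psi_j-\chi\re^{-\Phi/h}a(h)=O(h^\infty)\quad\text{in }L^2.
\end{equation}

\subsection{Optimal Agmon estimates}
\begin{proposition}\label{agmon}
Let $\chi_0\in C_c^\infty(I;[0,1])$ equal $1$ near $0$, let $\phi=\int_0^s\chi_0\Im\zeta$, and let $\lambda=\mu_0+O(h)$ be real. There is $N$ such that, for small $h$ and all $f$ in the domain of $\Lh$,
\[\|\re^{\phi/h}f\|_+\leq h^{-N}\big(\|\re^{\phi/h}(\Lh-\lambda)f\|+\|f\|\big).\]
\end{proposition}
Theorem \ref{T2} follows by taking $f=f_h$. We choose $\chi_0=1$ on an interval containing $0$ and $J$, and $\chi=1$ near the convex hull of $\supp\chi_0$. Then $\Re\Phi-\phi\geq c>0$ on $\supp\chi'$, so the right-hand side is $O(h^\infty)$.

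To prove the proposition, we treat $s>0$; the other side is symmetric. Put $\eta=\Im\zeta$, and fix $0<s_1<s_2$ in $I$ with $\chi_0=0$ on $[s_1,\infty)$. As in \cite{HS}, we correct the weight by a logarithm. For $K\geq1$, let
\[\Omega=s^{-K}\re^{(\phi+i\Im\Phi)/h},\qquad\sD=hD_s-i(1-\chi_0)\eta-iKh/s,\]
so that
\[P:=\Omega(\Lh-\mu_0)\Omega^{-1}=(\sD+\zeta+A_1)^2+(D_t+A_2)^2-\mu_0.\]
We work with $v\in C_c^\infty((K\sqrt h,s_2)\times\R^n)$. On this set $Kh/s\leq\sqrt h$, and the constants below are independent of $K$ until it is fixed. Choose a smooth $\varphi_s(t)$, supported in a fixed compact set in $t$, with $\langle u_s,\varphi_s\rangle=1$ on $[0,s_2]$. Define
\[b=\langle v,\varphi_s\rangle_\cH,\quad w=v-bu_s,\quad\beta=\sD b,\quad\cW=\langle(\sD+2\Re\zeta+2A_1)v,u_s\rangle_\cH.\]

\begin{lemma}\label{elliptic}
For small $h$, $\|\beta\|+\|w\|\leq C(\|Pv\|+\|\cW\|+h\|v\|)$.
\end{lemma}
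\begin{proof}
The imaginary part of $\langle L_0u_s,u_s\rangle=0$ gives $\langle(\Re\zeta+A_1)u_s,u_s\rangle=0$. So, up to errors of norm $O(h)(\|v\|+\|\beta\|)$, $Pv$ and $\cW$ are equal to
\[F=(\sD\beta)u_s+\beta Bu_s+Pw,\qquad G=\beta+\sD\langle w,u_s\rangle+2\langle w,(\Re\zeta+A_1)u_s\rangle.\]
If the lemma fails, there is a sequence $h\to0$ with $\|\beta\|^2+\|w\|^2=1$ and $F,G\to0$.

Pairing $F$ with $\varphi_s$, and using $\langle w,\varphi_s\rangle=0$, gives $\|hD_s\beta\|\leq C(1+\|w\|_+)$. Pairing $F$ with $w$ then shows that $\|w\|_+$ and $\|hD_s\beta\|$ are bounded. Next, pair $F$ with $\chi(t/R)^2w$, where $\chi$ vanishes on the unit ball and equals $1$ near infinity. By Definition \ref{adm}(b), $\limsup\|\chi(t/R)w\|$ tends to $0$ as $R\to\infty$. So $\|\beta\|^2+\|w\|^2_{L^2(|t|<R)}\geq\frac12$ for some fixed $R$.

Set $s=s_h+h\sigma$. By averaging over $s_h$, we can choose $s_h$ and renormalize so that:
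\begin{itemize}
\item[-] the norm of $(\beta,w)$ on $\{|\sigma|<1,\ |t|<R\}$ is $1$;
\item[-] $\beta$, $D_\sigma\beta$, $w$ and the magnetic gradient of $w$ are bounded in $L^2$ with weight $(1+\sigma^2)^{-1}$;
\item[-] $F$ and $G$ tend to $0$ in this weighted space.
\end{itemize}
Along a subsequence $s_h\to s_*\in[0,s_2]$, and $(\beta,w)$ has a tempered weak limit. It is nonzero by Rellich's theorem, and it solves $F=G=0$ with coefficients frozen at $s_*$. As $C_c^\infty(\R^n)$ is dense in $\cD$, the first equation holds in $\mathcal S'(\R;\cD')$.

We take the Fourier transform in $\sigma$ and drop the index $s_*$. At the frequency $\xi$, $\sD$ becomes $\theta=\xi-i(1-\chi_0)\eta$, and
\[\hat F=\hat\beta(\theta+B)u+(\M_{\zeta+\theta}-\mu_0)\hat w.\]
The symbol of $(F,G)$ maps $\C\oplus\varphi^\perp$ to $\cD'\oplus\C$. We check that it is injective.
\begin{itemize}
\item[-] If $\theta\neq0$, then $\hat F=(\M_{\zeta+\theta}-\mu_0)(\theta^{-1}\hat\beta u+\hat w)$. Since $0\leq\Im(\zeta+\theta)\leq\eta$, the point $\zeta+\theta$ is not a root.
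\item[-] If $\theta=0$ and $s_*>0$, then $\hat F=0$ implies $\hat\beta=0$, because the root is simple. Hence $\hat w\in\C u\cap\varphi^\perp=\{0\}$.
\item[-] If $\theta=0$ and $s_*=0$, then $\hat F=0$ gives $\hat w=-\hat\beta\cR P_\xi$ modulo $u_0$. So $\hat G=\hat\beta(1-\langle\cR P_\xi,P_\xi\rangle)=\frac12\hat\beta\,\partial_\xi^2\mu(0,0)$, and we conclude in the same way.
\end{itemize}
By the Fredholm property the symbol also has closed range, so it has a left inverse which is smooth in $\xi$. The limit therefore vanishes, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{agmon}]
We have $(\M_{s,\overline\zeta}-\mu_0)u_s=-4i\eta(\Re\zeta+A_1)u_s$. Therefore, pointwise in $s$,
\[(\sD+2i\eta)\cW=\langle Pv,u_s\rangle+O(h)\big(\|v\|_\cH+\|(hD_s+A_1)v\|_\cH\big).\]
Since $\eta\geq cs$ and $s\geq K\sqrt h$, we have for large $K$
\[\Im\langle(\sD+2i\eta)\cW,\cW/s\rangle=\int\Big(\frac{(1+\chi_0)\eta}s-\frac{(K+\frac12)h}{s^2}\Big)|\cW|^2\dx s\geq\frac c2\|\cW\|^2.\]
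With the energy estimate $\|v/s\|_+\leq C(\|Pv/s\|+\|v/s\|)$, this gives $\|\cW\|\leq C(\|Pv/s\|+h\|v/s\|)$. In the same way $-\Im\langle\sD b,b/s\rangle\geq Kh\|b/s\|^2$, so $Kh\|b/s\|\leq\|\beta\|$. Also $Kh\|w/s\|\leq\|w\|$. Lemma \ref{elliptic} now yields
\[Kh\|v/s\|\leq C\big(\|Pv/s\|+h\|v/s\|\big).\]
Fixing $K$ large, we obtain
\begin{equation}\label{carleman}
h\|v/s\|\leq C\|s^{-1}\Omega(\Lh-\lambda)\Omega^{-1}v\|.
\end{equation}

By density we may take $f\in C_c^\infty$. Apply \eqref{carleman} to $v=\chi_1\Omega f$, where $\chi_1$ rises from $0$ to $1$ inside $(K\sqrt h,2K\sqrt h)$ and returns to $0$ inside $(s_1,s_2)$. On $[0,2K\sqrt h]$ the function $\phi/h$ is bounded, so this region contributes $O(h^{-N})(\|(\Lh-\lambda)f\|+\|f\|)$. For the other commutator, take $\chi_2$ supported in $(s_1,\infty)$, equal to $1$ from the point where $\chi_1$ starts decreasing, with $\chi_1=1$ on $\supp\chi_2'$. Lemma \ref{away} gives
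\[\|\chi_2f\|_+\leq C\|\chi_2(\Lh-\lambda)f\|+Ch\|\chi_2'f\|.\]
As $\phi$ is constant on $[s_1,\infty)$, that commutator is bounded by $Ch\|\re^{\phi/h}(\Lh-\lambda)f\|+Ch^2\|v\|$. The last term is absorbed in \eqref{carleman}. This bounds $v$, then $\re^{\phi/h}\chi_2f$, and hence $\|\re^{\phi/h}f\|$. The Agmon identity gives the bound for $\|\cdot\|_+$.
\end{proof}

\subsection{A counterexample when $m=2$: proof of Theorem \ref{T3}}
\paragraph{The operator.} Let $\nu$ be the Montgomery function for $k=2$, and $q=\sqrt{\nu''(0)/2}$. Let $(r,\theta)$ be polar coordinates for $\sigma=(s_1,s_2/q)$. Set
\[\gamma=1+2r^2/\nu_0,\qquad A_1=\Big(-\frac{s_2}q,\ \frac{s_1}q-\gamma(s)\frac{t^3}3\Big),\qquad A_2=F(s)G'(t).\]
Here $G\in C_c^\infty(\R)$ is real, with $\int Gt^3|u_0|^2\neq0$. The function $F$ belongs to the Fr\'echet space $\mathcal F$ of real smooth functions which are flat at $0$ and supported in a small disc $\{r\leq r_0\}$.

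Multiplication by $\re^{iFG}$ conjugates the symbol to the one with $F=0$. Thus
\[\mu=(\xi_1-s_2/q)^2+\gamma^{1/2}\nu\big(\gamma^{-1/4}(\xi_2+s_1/q)\big),\]
and Assumption \ref{A1} holds. When $F=0$, we have $\Qh\geq D_t^2$, and $\Qh\geq\gamma t^2$ by the commutator inequality. Hence $\Qh\geq\frac14(\gamma^{1/2}+t^2)$. Since $A_2$ has compact support, Assumption \ref{A2} holds for every $F$.

Let $\Phi_0,X,T,u_s,\ell_s$ be the objects of Section \ref{S3} for $F=0$. With $\xi'$ dual to $\sigma$, the quadratic part of $\mu$ is $|\xi'+\sigma^\perp|^2+|\sigma|^2$. So $\Phi_0=r^2/\sqrt2+O(r^3)$ and $X_0=2\sqrt2\,r\partial_r-2i\partial_\theta$. In the coordinate $z_0=r^\kappa\re^{-i\theta}$, with $\kappa=1/\sqrt2$, the field $X_0$ is a multiple of $\overline{z_0}\partial_{\overline{z_0}}$.

\paragraph{The phase.} Suppose that a solution as in Theorem \ref{T3} exists, with $\Phi(0)=0$. Then $\Phi$ solves the eikonal equation, and positivity determines its Hessian. So $\delta=\Phi-\Phi_0$ is $O(r^3)$, and $X\delta=O(|\nabla\delta|^2)$. The field $X_0$ is invertible on homogeneous polynomials of positive degree, so $\delta$ is flat. It follows that $|X_0\delta|\leq Cr^2|\nabla\delta|$, whence $|\partial_{\overline{z_0}}\delta|\leq\frac12|\partial_{z_0}\delta|$ near $0$. By Stoilow's factorization \cite{AIM}, $\delta$ is a holomorphic function of a quasiconformal, hence bi-H\"older, homeomorphism. Being flat, it vanishes.

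\paragraph{The amplitude.} We now have $a_0=b\,\re^{-iFG}u_s$, and the first transport equation is
\[Tb-(Y\cdot\nabla F)b=eb,\qquad Y=\ell_sGBu_s.\]
The vector $Y(0)$ is real and nonzero, by the choice of $G$. Evaluating at $0$ gives $e=e_1$. Let $b_0$ be the analytic solution for $F=0$ with $b_0(0)=b(0)$. Then $\beta=\log(b/b_0)$ solves $X\beta=Y\cdot\nabla F$, so it is flat.

The eigenvalues $2\sqrt2\pm2$ of $X_0$ are positive and have an irrational ratio. By Poincar\'e's linearization theorem, there are analytic functions $y_\pm=r\re^{\pm i\theta}+O(r^2)$ with $Xy_\pm=(2\sqrt2\pm2)y_\pm$. On the punctured disc,
\[z=y_+^{(\kappa-1)/2}y_-^{(\kappa+1)/2}=z_0(1+O(r))\]
is single valued, and $\mathrm d\beta\wedge\mathrm dz/z$ is a nonzero constant times $(X\beta)\varpi$, where $\varpi=\mathrm dy_+\wedge\mathrm dy_-/(y_+y_-)$. Apply Stokes' formula to $\beta z^{-N-1}\mathrm dz$ on a small disc. It shows that the continuous linear forms
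\[m_N(F)=\int_{r<r_0}z^{-N}(Y\cdot\nabla F)\,\varpi\]
satisfy $|m_N(F)|\leq C_F^{N+1}$.

Suppose that this holds for all $F\in\mathcal F$. The Banach--Steinhaus theorem, applied to $m_N/N!$, gives an $l$ such that every $m_N$ is bounded for the $C^l$ norm. Fix $N$ with $\kappa N>l$, and a real $F_1\in C_c^\infty(\R^2\setminus\{0\})$ with $\int z_0^{-N}r^{-2}\,Y(0)\cdot\nabla F_1\dx s\neq0$. As $\eps\to0$, we have $|m_N(F_1(\cdot/\eps))|\geq c\eps^{-\kappa N-1}$, whereas $\|F_1(\cdot/\eps)\|_{C^l}=O(\eps^{-l})$. This contradiction proves the theorem.\qed

\section{Generalized Montgomery operators}\label{S5}
In Sections \ref{S51}--\ref{S53} we prove Theorem \ref{T4}. After a dilation we may assume that $\mathfrak h_z=D_t^2+(V-z)^2$, where $V=t^p$ and $p=k+1\geq2$. We keep the notation $\nu_0,\zeta_0$ in this normalization, and write $\langle f\rangle_u=\int f|u|^2/\int|u|^2$. If $\mathfrak h_zu=Eu$ with $\|u\|=1$, $z=y+i\eta$ and $\eta\neq0$, then pairing with $u$ gives
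\begin{equation}\label{basic}
y=\langle V\rangle_u,\qquad\|u'\|^2+\|(V-y)u\|^2=E+\eta^2.
\end{equation}
For $E<\nu_0$ there is no real root. By \eqref{basic} and the analytic Fredholm theorem, each horizontal strip contains finitely many roots.

\subsection{Bounds on the half-line}\label{S51}
Let $\omega_1<\omega_2$ be the first two eigenvalues of $\mathfrak h_0$ on $\R$. For $\mathfrak h_\xi$ on $\R_+$, let $\nu_N$, $\nu_D$ and $\nu_N^{(2)}$ be the infima over $\xi\in\R$ of the first Neumann, the first Dirichlet and the second Neumann eigenvalue. The first one is attained, say at $y_0$.

\begin{lemma}\label{bounds}
We have
\[\omega_2\geq4^{\frac p{p+1}}\omega_1,\qquad\nu_D\geq4^{\frac{p-1}{p+1}}\omega_1,\qquad\nu_N^{(2)}\geq9\cdot36^{-\frac1{p+1}}\omega_1.\]
The normalized Neumann ground state $u$ at $y_0$ satisfies
\[y_0=\langle V\rangle_u,\quad\|(V-y_0)u\|^2=\frac{\nu_N}{p+1},\quad y_0^2\leq\frac{2p+1}{p^2(p+1)}\nu_N,\quad\nu_N\leq\omega_1\leq\nu_N+y_0^2.\]
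\end{lemma}
\begin{proof}
If $|u|$ takes almost every value in $(0,\max|u|)$ at least $j$ times, its decreasing rearrangement satisfies $j\|(u^*)'\|\leq\|u'\|$. This is Duff's inequality \cite{Du}, a consequence of the coarea formula. We can take $j=2$ for a Dirichlet function. We can take $j=3$ for a second Neumann eigenfunction, after scaling its two nodal pieces to the same height, which preserves the Rayleigh quotient. The set $\{t>0:|V-\xi|\leq c\}$ has measure at most $(2c)^{1/p}$, so the increasing rearrangement of $|V-\xi|$ is at least $V/2$. We may thus compare with the ground energies of $4D_t^2+V^2$, $4D_t^2+V^2/4$ and $9D_t^2+V^2/4$. This gives the first three bounds.

The two identities are the Feynman--Hellmann and virial identities. As in \cite{PK,HP}, multiplying the equation by $u'$ gives
\[(\nu_N-y_0^2)u(0)^2=2\int(V-y_0)\big(V'-V'(y_0^{1/p})\big)u^2>0.\]
So $u>0$ is first concave and then convex, and it decreases. Hence $u^2$ is a mixture of uniform densities on intervals $(0,a)$. The Cauchy--Schwarz inequality then gives $(2p+1)\langle V^2\rangle_u\geq(p+1)^2y_0^2$, which is the bound on $y_0$. Testing $\mathfrak h_0$ on $u$ gives the last inequality.
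\end{proof}

For $u$ proportional to $(1-t^2)_+^2$ and normalized, we have $\|u'\|^2=3$, and $\langle t^2\rangle_u$, $\langle t^4\rangle_u$, $\langle t^6\rangle_u$ are $\frac1{11}$, $\frac3{143}$, $\frac1{143}$. Using its dilations as test functions, we get
\begin{equation}\label{trial}
\begin{gathered}
\nu_0\leq3\big(\tfrac{45}{1573}\big)^{1/3}<0.918\quad(p=2),\qquad\omega_1\leq4\cdot143^{-1/4}<1.157\quad(p=3),\\
\omega_1\leq\min\big(3+\tfrac1{143},\ \tfrac32+\tfrac{2^p}{143}\big)\leq\tfrac p2\quad(p\geq4).
\end{gathered}
\end{equation}

\subsection{The roots for even $p$}
Here $\nu_0=\nu_N$ and $\zeta_0=y_0$, and the pencil preserves parity. By \eqref{basic}, a root with an odd eigenfunction satisfies $E+\eta^2\geq\nu_D$.

Let $H$ be $\mathfrak h_{\zeta_0}$ restricted to even functions, with ground state $u_0$ and second eigenvalue $\lambda$. Put $W=V-\zeta_0$ and $c_p=4\nu_0/(p+1)=4\|Wu_0\|^2$. Let $0<E\leq\nu_0$, let $\zeta_0+z$ be a non real even root, and put $K=E+|z|^2$. We claim that
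\begin{equation}\label{annulus}
K<\lambda\quad\Longrightarrow\quad K>\nu_0\ \text{ and }\ (K-\nu_0)(\lambda-K)\leq c_p(K-E).
\end{equation}
Indeed, $(H-E-2zW+z^2)u=0$. Pair with $u$, divide by $z$ and take the imaginary part: this gives $\langle(H-K)u,u\rangle=0$. We may thus normalize $u=u_0+v$ with $0\neq v\perp u_0$, and then $(\lambda-K)\|v\|^2\leq K-\nu_0$. Pairing with $u_0$ gives $\nu_0-E+z^2=2z\langle v,Wu_0\rangle$. So $(K-\nu_0)^2\leq c_p(K-E)\|v\|^2$, and the claim follows.

Suppose that $\nu_0<K_1<K_2$ both satisfy
\begin{equation}\label{gap}
(K-\nu_0)(\lambda-K)>c_pK.
\end{equation}
By concavity, no even root has $K\in[K_1,K_2]$. By the operator Rouch\'e theorem \cite{GS}, the number of even roots in the disc $\{|z|^2<K_1-E\}$, counted with multiplicity, is independent of $E\in(0,\nu_0]$. For $E=\nu_0$, \eqref{annulus} excludes non real roots from this disc, since $\lambda-K_1>c_p$. Only the double root $z=0$ remains. For $E<\nu_0$, the upper half of the disc therefore contains exactly one even root. It is simple, and $E+\eta^2<K_1$.

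It remains to choose $K_1<\nu_D$ so that no even root has both $K>K_2$ and $E+\eta^2<K_1$. Our choices will satisfy $\zeta_0^2<K_2-K_1$. The real part $y$ of such a root is positive by \eqref{basic}, so it would satisfy
\begin{equation}\label{far}
y>\zeta_0+\sqrt{K_2-K_1}.
\end{equation}
Normalize its eigenfunction on $\R_+$, and let $\tau=\|u'\|$ and $\sigma=\|(V-y)u\|$. Then $\sigma^2+\tau^2<K_1$. The function $g=\min(t,y^{1/p})(V-y)$ vanishes at $0$ and satisfies $g'\geq py-(p+1)(V-y)_-$. Moreover $\langle(V-y)_-\rangle_u=\frac12\langle|V-y|\rangle_u\leq\sigma/2$. From $\langle g'\rangle_u\leq2\tau\|gu\|$ we get
\begin{equation}\label{near}
py\leq\tfrac{p+1}2\sigma+2y^{1/p}\sigma\tau.
\end{equation}

\paragraph{The case $p\geq4$.} Lemma \ref{bounds} gives $\lambda\geq4.39\,\omega_1$, $\nu_D\geq2\omega_1$ and $c_p\leq0.8\,\omega_1$. So \eqref{gap} holds for $K_1=1.4\,\omega_1$ and $K_2=3.2\,\omega_1$. Divide \eqref{near} by $py$, and use $y^2>1.8\,\omega_1$ and $\omega_1\leq p/2$. We find
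\[1\leq\tfrac58\sqrt{\tfrac79}+\tfrac7{9p}(0.9p)^{5/8}<0.552+0.434,\]
which is false.

\paragraph{The case $p=2$.} Lemma \ref{bounds} and \eqref{trial} give $\zeta_0<0.619$. The uncertainty principle gives $\zeta_0\geq1/(4\|u_0'\|^2)=3/(8\nu_0)>0.408$. Since $W^2\geq\frac94W-\frac{81}{64}$, comparison with a harmonic oscillator gives
\[\lambda\geq\tfrac{15}2-\tfrac{81}{64}-\tfrac94\zeta_0>4.84>5.27\,\nu_0.\]
So \eqref{gap} holds for $K_1=1.58\,\nu_0<1.451$ and $K_2=3.05$. Also $K_1<4^{1/3}\omega_1\leq\nu_D$. Now \eqref{far} gives $y>1.67$. Using $2\sigma\leq1+\sigma^2$ in \eqref{near}, we get
\[2y\leq\tfrac34+\tfrac34\sigma^2+2\sqrt y\,\sigma\tau\leq\tfrac34+1.451\Big(\tfrac38+\sqrt{\tfrac9{64}+y}\Big).\]
At $y=1.67$ the right-hand side is less than $3.25$. So the inequality fails there, and for all larger $y$.

\subsection{The roots for odd $p$}\label{S53}
We measure all energies in units of $\omega_1$, so that $E<1$. Lemma \ref{bounds} gives $\omega_2\geq2.82$ and $\nu_N\geq\frac{36}{43}>\mathsf n:=0.837$. For $p\geq5$ it also gives $\nu_D\geq\mathsf d:=2.5$. For $p=3$ we use the commutator bound $\mathfrak h_\xi\geq\frac23D_t^2+\sqrt3\,t^2$, as in \cite{FP}. The Dirichlet ground energy of the right-hand side exceeds $3.22$ in the original units. By \eqref{trial}, $\nu_D\geq\mathsf d:=2.78$ in this case.

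Split an eigenfunction into even and odd parts, $u=f+g$. The equation becomes
\begin{equation}\label{parity}
(\mathfrak h_0-E+z^2)f=2zVg,\qquad(\mathfrak h_0-E+z^2)g=2zVf.
\end{equation}
For $z\neq0$, both parts are nonzero.

\begin{lemma}\label{neutral}
Let $z=y+i\eta$ be a root with $\eta>0$. If $y\neq0$, or if $z$ is not simple, then
\[E+\eta^2\geq\mathsf b(E):=\begin{cases}E+\frac14\big(\sqrt{\mathsf n-E}+\sqrt{\mathsf d-E}\big)^2&\text{if }E\leq\mathsf n,\\ \mathsf n+\frac14(\mathsf d-E)&\text{if }E\geq\mathsf n.\end{cases}\]
\end{lemma}
\begin{proof}
Let $F=\|f\|^2$, $G=\|g\|^2$ and $\Gamma=\langle Vg,f\rangle$. Let $\alpha,\beta$ be the Rayleigh quotients of $\mathfrak h_0-E$ at $f,g$. By \eqref{parity},
\[2\Gamma=F(\alpha/z+z)=G(\beta/\overline z+\overline z).\]
If $y\neq0$, then $z$ and $\overline z$ are independent over $\R$, so $F\alpha=|z|^2G$ and $G\beta=|z|^2F$. If $y=0$, the symmetry $u\mapsto\overline{u(-\cdot)}$ lets us take $f$ real and $g$ imaginary. The root then fails to be simple only if $\int(z-V)u^2=0$, that is, $2\Gamma=z(F-G)$. This gives the same two relations.

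In both cases $2\Gamma=zF+\overline zG$. Taking the modulus, we get
\[4\eta^2=(\sqrt\alpha+\sqrt\beta)^2-\frac{4|\Gamma|^2}{FG}\geq(\sqrt\alpha+\sqrt\beta)^2-4ab,\qquad a=\langle|V|\rangle_f,\quad b=\langle|V|\rangle_g.\]
By the definition of $\nu_N$ and $\nu_D$, we have $\alpha\geq\mathsf n-E+a^2$ and $\beta\geq\mathsf d-E+b^2$. For $E\leq\mathsf n$, Minkowski's inequality concludes. For $E\geq\mathsf n$, we use $\sqrt\beta\geq b$ and minimize over $b$:
\[4\eta^2\geq\mathsf d-E-4a(a-\sqrt\alpha)\geq\mathsf d-E-4(a^2-\alpha)_+\geq\mathsf d-E-4(E-\mathsf n).\qedhere\]
\end{proof}

\begin{lemma}\label{exist}
If $1<K<2.82$ and $\mathsf q(E):=1+\frac{4(K-E)}{2.82-K}<K^{p+1}$, there is a root $i\eta$ with $\eta>0$ and $E+\eta^2<K$.
\end{lemma}
\begin{proof}
For $z=i\eta$ and $E+\eta^2\leq K$, eliminate $g$ from \eqref{parity}. We obtain the operator
\[\mathfrak h_0-E-\eta^2+4\eta^2V(\mathfrak h_0-E-\eta^2)^{-1}V\]
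on even functions, where the inverse is taken on odd functions. It is self-adjoint with compact resolvent, and its lowest eigenvalue is continuous in $\eta$. It is positive at $\eta=0$. At $\eta^2=K-E$ it is at most $D_t^2+\mathsf q(E)V^2-K$, whose ground energy is $\mathsf q(E)^{1/(p+1)}-K<0$. So it has a kernel for some intermediate $\eta$.
\end{proof}

Both $\mathsf q$ and $\mathsf b$ decrease with $E$. The following table therefore provides, for every $E$, a $K<\mathsf b(E)$ to which Lemma \ref{exist} applies.
\[\begin{array}{c|c|c|c|c|c}
p&[E_1,E_2]&K&\mathsf q(E_1)<&K^{p+1}>&\mathsf b(E_2)>\\\hline
3&[0,\,0.4]&1.6&6.25&6.55&1.61\\
3&[0.4,\,0.8]&1.42&3.92&4.06&1.43\\
\geq5&[0,\,0.8]&1.3&4.43&4.82&1.35\\
\geq3&[0.8,\,1]&1.2&1.99&2.07&1.21
\end{array}\]
By Lemma \ref{neutral}, a root of least positive imaginary part is purely imaginary, hence unique, and it is simple. Theorem \ref{T4} is proved.\qed

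\subsection{Verifying the assumptions: proof of Theorem \ref{T5}(i)}
We return to the normalization of the introduction. The symbol is smooth on the fixed domain $\{u\in H^2:t^{2k+2}u\in L^2\}$. Moreover $\mu=\gamma^{\frac2{k+2}}\nu(\gamma^{-\frac1{k+2}}\xi)$, so Assumption \ref{A1} holds after centering.

On functions supported in $\{t\neq0\}$, the commutator inequality gives $\Qh\geq\gamma|t|^k$. This implies Definition \ref{adm}(b) on every compact interval. Now dilate $t$ by $\gamma(x)^{1/(k+2)}$ near each point $s=x$. Since $\gamma'/\gamma$ is bounded, the proof of Lemma \ref{away} becomes uniform in $x$, the region of large $t$ being covered by the previous inequality. It gives $\Qh\geq(\nu_0-o(1))\gamma^{2/(k+2)}$. These two lower bounds, glued by the IMS formula, prove Assumption \ref{A2}.

By Theorem \ref{T4} and the continuity of roots, $z(E)$ is analytic on $(0,\nu_0)$. Before centering, we take $\zeta(s)=\gamma^{\frac1{k+2}}z(E(s))$ to the right of the well, and the conjugate to the left. Near the well this is the smooth branch of Section \ref{S4}. So $\R$ is admissible.\qed

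\subsection{Tunnelling estimates: proof of Theorem \ref{T5}(ii)}
We follow the scheme of Helffer and Sj\"ostrand \cite{HS}. Add to $\gamma$ a non negative bump, positive at $s_0$ and supported in $(s_0-\delta,s_0+\delta)$. Part (i) applies to the resulting one-well operator, with $e_1=\vartheta/2$ and $\Phi''(-s_0)=\vartheta/\nu''(\zeta_0)$. Let $(\lambda,\psi_-)$ be its normalized ground eigenpair. Taking $\Phi=-i\int_{-s_0}^s\zeta$, and $a_0(-s_0)$ real and normalized, we have locally
\[\psi_-=c_h\re^{-\Phi/h}\big(a(h)+O(h^\infty)\big),\qquad|c_h|^2=\Big(\frac\vartheta{\pi h\,\nu''(\zeta_0)}\Big)^{1/2}(1+O(h)).\]
Let $f_-=\chi\psi_-$, where $\chi=1$ for $s\leq s_0-2\delta$ and $\chi=0$ for $s\geq s_0-\delta$. Let $\psi_+,f_+$ be the images of $\psi_-,f_-$ under $\psi\mapsto\overline{\psi(-s,t)}$. This map commutes with $\Lh^{[k]}$.

Put $\eps=\re^{-3S/(4h)}$ and fix $\delta$ small. The pair $f_\pm$ is orthonormal modulo $O(\eps)$, and
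\[\|(\Lh^{[k]}-\lambda)f_\pm\|=O(\eps),\qquad\langle(\Lh^{[k]}-\lambda)f_\pm,f_\pm\rangle=O(\eps^2).\]
The IMS formula and the one-well gap give $\lambda_3(h)\geq\lambda+ch$. Projecting $f_\pm$ onto the first two eigenfunctions, we obtain
\[\lambda_2(h)-\lambda_1(h)=2|\langle(\Lh^{[k]}-\lambda)f_-,f_+\rangle|+O(\eps^2/h)=2h|\mathsf W|+O(\eps^2/h),\]
where
\[\mathsf W=\langle(hD_s+A_1)\psi_-,\psi_+\rangle_\cH+\langle\psi_-,(hD_s+A_1)\psi_+\rangle_\cH\]
is independent of $s$ for $|s|<s_0-\delta$. By Theorem \ref{T2}, averaging over $s$, we may replace $\psi_\pm$ by their WKB approximations, with an error $O(h^\infty)\re^{-S/h}$. The resulting expression is constant up to the same error, and we evaluate it at $s=0$:
\[|\mathsf W|=|c_h|^2\re^{-S/h}\big(|\mathsf J(0)|+O(h)\big),\qquad\mathsf J(s)=\int Ba_0^2\dx t.\]

The operator $L_0$ is symmetric for the bilinear pairing, so the transport equation gives $\int a_0(L_1-e_1)a_0\dx t=0$. This reads $\mathsf J'=i\vartheta\int a_0^2\dx t$. Differentiating the pencil equation with respect to $E$ gives $\int a_0^2\dx t=\gamma^{-\frac1{k+2}}z'(E(s))\,\mathsf J$. Hence
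\[(\log|\mathsf J|)'=-\vartheta\gamma^{-\frac1{k+2}}\Im z'(E(s)).\]
Near the well, $\mathsf J=i\vartheta(s+s_0)(1+O(s+s_0))$. Integrating from $-s_0$ to $0$, and using that $\gamma$ is even, we get $|\mathsf J(0)|=\vartheta s_0\re^{\mathsf A}$. This is the announced formula.\qed

\section{Perspectives}
When $m\geq2$, we have not determined the largest neighborhood on which Theorem \ref{T1}(iii) holds. Theorem \ref{T5} concerns a field vanishing on a straight line. Since the same pencil governs the closed curves of \cite{AA}, Theorem \ref{T4} should remove the smallness assumption there too, but curvature and flux are not treated here. Neither is the Neumann case $k=0$.

\end{document}
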